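\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{On the number of pairwise touching ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can arbitrarily many ellipsoids in $\RR^3$ be arranged so that every two of them touch? For convex polytopes this is possible, by a classical construction of Tietze. We prove that for ellipsoids it is impossible in every dimension: a pairwise touching family in $\RR^d$ has at most $d^{O(d^6)}$ members. More generally, there is a uniform bound for convex bodies whose boundaries are nonsingular algebraic hypersurfaces of bounded degree. A count of parameters predicts that the maximum number of ellipsoids is at most quadratic in $d$. We show that this is far from true, by constructing at least $2^{\sqrt{2d}-2}$ congruent ellipsoids that pairwise touch.
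\end{abstract}

\section{Introduction}
Two convex bodies (compact convex sets with non-empty interior) \emph{touch} if they intersect and their interiors are disjoint. Tietze \cite{Tietze} and Besicovitch \cite{Besicovitch} found arbitrarily large families of pairwise touching convex polytopes in $\RR^3$, and Erickson and Kim \cite{EricksonKim} showed that the polytopes can be congruent. Whether such families can be made of ellipsoids was asked in \cite{MO}.

Upper bounds are known when the shapes are more rigid. At most $d+2$ balls in $\RR^d$ can pairwise touch. For translates of a convex body, Danzer and Gr\"unbaum \cite{DanzerGrunbaum} proved the bound $2^d$, and for positive homothets, Nasz\'odi \cite{Naszodi} proved the bound $2^{d+1}$. The case of infinite round cylinders goes back to Littlewood. It was treated in $\RR^3$ by Bezdek \cite{Bezdek} and in all dimensions by Solymosi and Zahl \cite{SolymosiZahl}, and Li \cite{Li} has since proved finiteness for families of equidistant affine subspaces.

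Let $e(d)$ be the supremum of the sizes of pairwise touching families of solid ellipsoids in $\RR^d$. The ellipsoids may have different sizes and arbitrarily large eccentricities. An ellipsoid depends on $d(d+3)/2$ parameters and each contact is one equation, which suggests that $e(d)\le d^2+3d+1$. However, we know of no earlier proof that $e(d)$ is finite for any $d\ge3$. We answer the question from \cite{MO} in the negative. Throughout, $d\geq 2$.

\begin{thm}\label{ellipsoidThm}
Let $k=\binom{d+2}{2}$. Then $e(d)\le (d^2+d)^{2k(k+1)^2}=d^{O(d^6)}$.
\end{thm}

Finiteness is not special to quadrics. Call a convex body $K$ \emph{nonsingular of degree at most $D$} if there is a real polynomial $P$ of degree at most $D$ with $P=0$ and $\nabla P\ne0$ at every point of $\partial K$.

\begin{thm}\label{algebraicThm}
For all $d$ and $D$ there is a number $N(d,D)$ such that every pairwise touching family of convex bodies in $\RR^d$, each nonsingular of degree at most $D$, has at most $N(d,D)$ members.
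\end{thm}

The bound suggested by counting parameters turns out to be false, and so is every polynomial bound.

\begin{thm}\label{lowerThm}
For each $n\ge2$ there are $2^{n-1}$ pairwise touching congruent ellipsoids in dimension $\binom n2$. Consequently $e(d)\ge 2^{\sqrt{2d}-2}$.
\end{thm}

For example, in $\RR^{105}$ we obtain $16384$ ellipsoids, while the parameter count allows only $11341$. Theorems \ref{ellipsoidThm} and \ref{lowerThm} show that $\log e(d)$ lies between two positive powers of $d$. We do not determine the correct power, or the value of $e(3)$.

The upper bounds are sensitive to degeneration: there are infinitely many \emph{flat} elliptical discs in $\RR^3$, every two of which meet in a single boundary point (Proposition \ref{discProp}). In the proof of Theorem \ref{ellipsoidThm} we use a technique of Solymosi and Zahl \cite{SolymosiZahl}, who apply the Milnor--Thom theorem to place several members of a touching family on one connected component of an auxiliary variety. The difficulty for ellipsoids is that the algebraic equation for tangency has many solutions that are not contacts. When $d\ge3$, every pair of balls satisfies it. We distinguish the true contacts by the sign of a multiple eigenvalue, and we follow this sign along the branches of a complex variety near its real points.

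\section{Touching ellipsoids and multiple eigenvalues}\label{eigenSection}
We identify real and complex symmetric $(d+1)\times(d+1)$ matrices with points of $\RR^k$ and $\CC^k$, where $k=\binom{d+2}{2}$. Write $Q^\circ$ for the upper left $d\times d$ block of $Q$, and define the open set
\[
\mathcal E=\{Q\in\RR^k\colon Q^\circ\text{ is positive definite and }\det Q<0\}.
\]
For $p\in\RR^d$ put $\hat p=(p,1)$. The solid ellipsoids are precisely the sets $E_Q=\{p\colon \hat p^TQ\hat p\le0\}$ with $Q\in\mathcal E$. An eigenvalue is \emph{multiple} if its algebraic multiplicity is at least two. The next lemma belongs to the classical theory of pencils of quadrics; see \cite{WangWangKim} for the case $d=3$.

\begin{lem}\label{pencilLem}
Let $Q,R\in\mathcal E$. Every multiple eigenvalue of $Q^{-1}R$ is real and non-zero. If $E_Q$ and $E_R$ touch, then $Q^{-1}R$ has a negative multiple eigenvalue.
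\end{lem}
\begin{proof}
The matrix $T=Q^{-1}R$ is invertible, and it is self-adjoint for the Hermitian form $\langle u,v\rangle=\bar v^TQu$ on $\CC^{d+1}$. Let $V$ be the generalized eigenspace of a non-real eigenvalue $\mu$. Since $T-\bar\mu$ is invertible on $V$, each $v\in V$ equals $(T-\bar\mu)^{d+1}v'$ for some $v'\in V$. Hence $\langle u,v\rangle=\langle (T-\mu)^{d+1}u,v'\rangle=0$ for all $u,v\in V$. The form is positive definite on a hyperplane, so $\dim V\le1$. This proves the first assertion.

Suppose that the ellipsoids touch at $p$. They are separated by a hyperplane through $p$, so their outer normals at $p$ point in opposite directions. The affine functions $y\mapsto\hat y^TQ\hat p$ and $y\mapsto\hat y^TR\hat p$ vanish at $p$, and their gradients are these normals. Thus $R\hat p=\mu Q\hat p$ for some $\mu<0$. It follows that $\hat p$ is a right eigenvector of $T$ and $\hat p^TQ$ is a left eigenvector, both with eigenvalue $\mu$. Their product is $\hat p^TQ\hat p=0$, which is impossible for a simple eigenvalue.
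\end{proof}

Fix $Q\in\mathcal E$. For $M\in\CC^k$, let $\kappa_Q(M)$ be the number of distinct eigenvalues of $Q^{-1}M$. We call $M$ \emph{$Q$-negative} if $Q^{-1}M$ has a multiple eigenvalue with negative real part, and \emph{$Q$-critical} if it has a multiple eigenvalue with real part zero. Since eigenvalues vary continuously, the set of $Q$-critical matrices is closed. By Lemma \ref{pencilLem}, it is disjoint from $\mathcal E$.

\begin{lem}\label{locallyConstantLem}
Suppose that $M_0$ is not $Q$-critical. If $M$ is sufficiently close to $M_0$ and $\kappa_Q(M)=\kappa_Q(M_0)$, then $M$ is $Q$-negative if and only if $M_0$ is.
\end{lem}
\begin{proof}
Surround the distinct eigenvalues of $Q^{-1}M_0$ by disjoint discs, so that the discs around multiple eigenvalues avoid the imaginary axis. For $M$ near $M_0$, the total multiplicity of the eigenvalues in each disc is unchanged. If $\kappa_Q(M)=\kappa_Q(M_0)$, then each disc contains exactly one eigenvalue of $Q^{-1}M$, which therefore has the same multiplicity as before.
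\end{proof}

The function $\kappa_Q$ is governed by polynomials of low degree. For $1\le r\le d+1$, define
\begin{equation}\label{defnH}
H_{Q,r}(M)=\det\Big(\operatorname{tr}\big((Q^{-1}M)^{i+j}\big)\Big)_{0\le i,j<r}.
\end{equation}
If the distinct eigenvalues of $Q^{-1}M$ are $\mu_l$, with multiplicities $m_l$, then the matrix in \eqref{defnH} equals $V^T\operatorname{diag}(m_l)V$, where $V=(\mu_l^{\,j})$ is a $\kappa_Q(M)\times r$ Vandermonde matrix. Thus $H_{Q,r}$ has the following properties.
\begin{itemize}
\item It is a polynomial in $M$ of degree at most $r(r-1)\le d^2+d$.
\item If $\kappa_Q(M)<r$, then $H_{Q,r}(M)=0$.
\item If $\kappa_Q(M)=r$, then $H_{Q,r}(M)\neq0$.
\end{itemize}

\section{Complex varieties near the real locus}\label{tubeSection}
We write $Z(f)$ for the zero set of a polynomial $f$. Topological terms refer to the Euclidean topology. We need the following form of the theorem of Milnor \cite{Milnor} and Thom \cite{Thom}; see also \cite[Theorem 11.5.3]{BCR}.

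\begin{thm}\label{MTThm}
A real algebraic subset of $\RR^N$ defined by polynomials of degree at most $L$ has at most $L(2L-1)^{N-1}$ connected components.
\end{thm}

We also use four standard facts about an irreducible variety $W\subset\CC^k$.
\begin{itemize}
\item $W$ is the common zero set of some polynomials of degree at most $\deg W$ \cite{Heintz}.
\item If $f$ does not vanish identically on $W$, then the irreducible components of $W\cap Z(f)$ have dimension $\dim W-1$, and their degrees sum to at most $\deg W\deg f$ \cite{Heintz}.
\item For such an $f$, the set $W\setminus Z(f)$ is dense in $W$.
\item There is a polynomial $g$ of degree at most $\deg W$, not identically zero on $W$, such that $W\setminus Z(g)$ is a complex manifold.
\end{itemize}
For the last fact we may assume $W\neq\CC^k$. A generic linear projection $\pi$ maps $W$ finitely and birationally onto a hypersurface $Z(h)$, with $h$ irreducible of degree at most $\deg W$. A finite birational map is an isomorphism over the nonsingular locus of its image. So we can take $g=(\partial h)\circ\pi$, where $\partial h$ is a non-zero partial derivative of $h$.

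For the rest of this section, $X\subset\mathcal E$ is a finite set such that the ellipsoids $E_Q$, $Q\in X$, pairwise touch. Put
\begin{equation}\label{constants}
\delta=d^2+d,\qquad \Delta=\delta^k,\qquad b=(6\Delta)^{2k+1}.
\end{equation}
Choose $\eta>0$ so small that $X$ is contained in
\[
\mathcal B=\{R\in\RR^k\colon R^\circ-\eta I\text{ is positive definite},\ \det R<-\eta,\ \|R\|<1/\eta\}.
\]
The closure of $\mathcal B$ is a compact subset of $\mathcal E$. We can therefore choose $\varepsilon>0$ so small that the open set
\[
\Omega=\{R+iS\colon R\in\mathcal B,\ S\in\RR^k,\ \|S\|<\varepsilon\}\subset\CC^k
\]
contains no $Q$-critical matrix for any $Q\in X$. The numbers $\eta$ and $\varepsilon$ depend on $X$, but the next bound does not.

\begin{lem}\label{componentLem}
Let $W\subset\CC^k$ be irreducible of degree at most $\Delta$, and let $g$ be as above. Then $(W\setminus Z(g))\cap\Omega$ has at most $b$ connected components.
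\end{lem}
\begin{proof}
Consider the real polynomial
\[
G(R,S)=|g(R+iS)|^2\,\det(R^\circ-\eta I)\,(\det R+\eta)\,(\eta^2\|R\|^2-1)\,(\|S\|^2-\varepsilon^2),
\]
whose degree is at most $2\Delta+2d+5$. It vanishes on $\partial\Omega$, and inside $\Omega$ it vanishes exactly where $g$ does. Hence each component of $(W\setminus Z(g))\cap\Omega$ is a component of $W\setminus Z(G)$. The latter set is homeomorphic to
\[
\{(R,S,t)\in\RR^{2k+1}\colon R+iS\in W,\ tG(R,S)=1\}.
\]
This is defined by polynomials of degree at most $2\Delta+2d+6\le3\Delta$, so Theorem \ref{MTThm} gives the bound.
\end{proof}

The following lemma is the main step. It lets us pass from a variety to a proper subvariety while keeping a fixed proportion of $X$.

\begin{lem}\label{descentLem}
Let $W\subset\CC^k$ be irreducible of degree at most $\Delta$, and suppose that $|X\cap W|\ge2b$. Then there is a polynomial of degree at most $\delta$ that vanishes at $|X\cap W|/(2b)$ or more points of $X\cap W$, but does not vanish identically on $W$.
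\end{lem}
\begin{proof}
The set $W\setminus Z(g)$ is dense in $W$, and $X$ lies in the open set $\Omega$. So each point of $X\cap W$ is in the closure of one of the components from Lemma \ref{componentLem}. Choose a component $U$ whose closure contains at least $|X\cap W|/b$ points of $X$, and fix one of these points, $Q$. Note that $U$ is a connected complex manifold and is open in $W$.

Let $r$ be the maximum of $\kappa_Q$ on $W$, and let $H=H_{Q,r}$. A point $M\in W$ satisfies $H(M)\ne0$ if and only if $\kappa_Q(M)=r$. In particular, $H$ is not identically zero on $W$, and so it is not identically zero on $U$. The complement of a proper analytic subset of a connected complex manifold is connected and dense. Thus $U'=U\setminus Z(H)$ is connected and has the same closure as $U$.

On $U'$ we have $\kappa_Q=r$, and no point of $U'$ is $Q$-critical. By Lemma \ref{locallyConstantLem}, either every point of $U'$ is $Q$-negative or none is. But $U'$ contains matrices $M$ arbitrarily close to $Q$, and for these, all eigenvalues of $Q^{-1}M$ are close to $1$. Hence no point of $U'$ is $Q$-negative.

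Now let $R\ne Q$ be a point of $X$ in the closure of $U$. By Lemma \ref{pencilLem}, $R$ is $Q$-negative and is not $Q$-critical. If $\kappa_Q(R)=r$, then Lemma \ref{locallyConstantLem} would show that the points of $U'$ near $R$ are $Q$-negative. Therefore $\kappa_Q(R)<r$, that is, $H(R)=0$. The number of such points $R$ is at least $|X\cap W|/b-1\ge|X\cap W|/(2b)$.
\end{proof}

\section{Touching along analytic arcs}\label{arcSection}
For bodies of higher degree there is no eigenvalue to follow. Instead we show that the bodies touching a given one form an arc-symmetric set, a notion due to Kurdyka \cite{Kurdyka}. The standard facts about semialgebraic sets used here can be found in \cite{BCR}.

Let $K$ be nonsingular of degree at most $D$, with polynomial $P$. By invariance of domain, $\partial K$ is open in $Z(P)$, so it is a connected component of $Z(P)$. It contains no segment, because it would then contain a whole line. After changing the sign of $P$ if necessary, $\nabla P$ points outward along $\partial K$. We describe $K$ by a pair $z=(P,o)$, where $o$ is any point of $\partial K$, and we write $K=K_z$ and $P=P_z$. Let $\mathcal P$ be the set of all such pairs, regarded as a subset of a Euclidean space. By Hardt's triviality theorem, the component of $Z(P)$ through $o$ depends semialgebraically on $(P,o)$. Hence $\mathcal P$ is semialgebraic, and so is the relation ``$K_x$ touches $K_z$''. Define
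\[
T_x=\{z\in\mathcal P\colon K_z\text{ touches }K_x\}.
\]
Note that $x\notin T_x$. We need two further observations.
\begin{itemize}
\item[(i)] We have $z\in T_x$ if and only if there is a point $p\in\partial K_x\cap\partial K_z$ at which $\nabla P_z$ is a negative multiple of $\nabla P_x$. In that case $K_x\cap K_z=\{p\}$, since the intersection is a convex subset of $\partial K_x$.
\item[(ii)] Let $z\in\mathcal P$, and let $\mathcal N$ be a sufficiently thin tubular neighborhood of $\partial K_z$. Then $\partial K_{z'}=Z(P_{z'})\cap\mathcal N$ for all $z'\in\mathcal P$ near $z$. Indeed, $Z(P_{z'})\cap\mathcal N$ is a graph over $\partial K_z$, so it is a component of $Z(P_{z'})$, and it contains the marked point of $z'$.
\end{itemize}
By (ii), $K_z$ depends continuously on $z$ in the Hausdorff metric. It follows that $T_x$ is closed in $\mathcal P$.

\begin{lem}\label{arcLem}
Let $x\in\mathcal P$, and let $z\colon(-1,1)\to\mathcal P$ be analytic and semialgebraic. If $z(t)\in T_x$ for all small $t\ge0$, then $z(t)\in T_x$ for all $t$ near $0$.
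\end{lem}
\begin{proof}
For small $t\ge0$, let $p(t)$ be the point at which $K_{z(t)}$ touches $K_x$. This function is semialgebraic. It is continuous at $0$, since it is bounded and its limit points as $t\to0$ lie in $K_x\cap K_{z(0)}$. So it has a convergent Puiseux expansion: there are an integer $q\ge1$ and a map $\gamma$, real analytic near $0$, such that $p(s^q)=\gamma(s)$ for small $s\ge0$. Take $q$ as small as possible.

The identities
\[
P_x(\gamma(s))=0,\qquad P_{z(s^q)}(\gamma(s))=0,\qquad \nabla P_x(\gamma(s))\wedge\nabla P_{z(s^q)}(\gamma(s))=0
\]
hold for small $s\ge0$. By analyticity they hold for all $s$ near $0$, and by continuity the two gradients have negative inner product there. By (ii), the point $\gamma(s)$ lies on both $\partial K_x$ and $\partial K_{z(s^q)}$. So by (i), the body $K_{z(s^q)}$ touches $K_x$ at $\gamma(s)$ for all $s$ near $0$.

If $q$ were even, the uniqueness of the contact point would give $\gamma(-s)=\gamma(s)$. Then $\gamma$ would be an analytic function of $s^2$, and we could replace $q$ by $q/2$. Hence $q$ is odd, and $s^q$ takes all values near $0$.
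\end{proof}

By a \emph{cell} we mean a point, or an analytic submanifold that is the image of an open cube under an analytic semialgebraic diffeomorphism.

\begin{lem}\label{cellLem}
If $C\subset\mathcal P$ is a cell and $x\in C$, then $\dim(C\cap T_x)<\dim C$. Here $\dim\emptyset=-1$.
\end{lem}
\begin{proof}
This is clear if $C$ is a point. Otherwise, suppose that the dimensions are equal. Then the semialgebraic set $C\cap T_x$ has an interior point $y$ relative to $C$. A segment in the cube gives an analytic semialgebraic path $z(t)$ in $C$, defined on a neighborhood of $[0,1]$, with $z(0)=y$ and $z(1)=x$. Let $t_0$ be the supremum of those $t\le1$ for which $z([0,t])\subset T_x$. Then $t_0>0$. Since $T_x$ is closed we have $z(t_0)\in T_x$, so $t_0<1$. Lemma \ref{arcLem}, applied at $t_0$ with the direction reversed, shows that $z(t)\in T_x$ for all $t$ near $t_0$. This contradicts the definition of $t_0$.
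\end{proof}

\section{Bounding the size of a touching family}

\begin{proof}[Proof of Theorem \ref{ellipsoidThm}]
Let $X\subset\mathcal E$ contain one matrix for each member of a finite family of pairwise touching ellipsoids. With the notation \eqref{constants}, suppose that $|X|>(2b\Delta)^k$. For $j=0,\dots,k$ we construct an irreducible variety $W_j\subset\CC^k$ with
\[
\dim W_j=k-j,\qquad \deg W_j\le\delta^j,\qquad |X\cap W_j|>(2b\Delta)^{k-j}.
\]
Take $W_0=\CC^k$. Given $W_j$ with $j<k$, let $H$ be the polynomial supplied by Lemma \ref{descentLem}. The irreducible components of $W_j\cap Z(H)$ have dimension $k-j-1$, and their degrees sum to at most $\delta^{j+1}\le\Delta$. So one of them contains at least $|X\cap W_j|/(2b\Delta)$ points of $X$, and we call it $W_{j+1}$.

The variety $W_k$ is a single point that contains more than one element of $X$, which is absurd. Since $\delta\ge6$, we conclude that
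\[
|X|\le(2b\Delta)^k\le(6\Delta)^{2k(k+1)}\le\delta^{2k(k+1)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraicThm}]
Fix $d$ and $D$. Say that a semialgebraic set has complexity at most $c$ if it is a Boolean combination of sign conditions on at most $c$ polynomials of degree at most $c$. We prove by induction on $j\geq -1$ that for each $c$ there is a number $N_j(c)$ with the following property. If $Y\subset\mathcal P$ has dimension at most $j$ and complexity at most $c$, and $X\subset Y$ is such that the bodies $K_x$, $x\in X$, pairwise touch, then $|X|\le N_j(c)$. The theorem is the case $Y=\mathcal P$.

We can take $N_{-1}(c)=0$. Let $j\ge0$. By analytic cylindrical cell decomposition, applied to the finitely many semialgebraic families that contain all sets of complexity at most $c$, the set $Y$ is a union of at most $c'$ cells of complexity at most $c'$. Here $c'$ depends only on $c$, $d$ and $D$. Let $C$ be one of these cells, and suppose that it contains a point $x\in X$. All other points of $X\cap C$ lie in $C\cap T_x$. This set has dimension at most $j-1$ by Lemma \ref{cellLem}. Its complexity is at most some $c''=c''(c,d,D)$, because $T_x$ is a fiber of a fixed semialgebraic relation. Thus we can take $N_j(c)=c'\big(1+N_{j-1}(c'')\big)$.
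\end{proof}

\section{Two constructions}
Our large families are orbits of a single ellipsoid under sign changes of the coordinates. The construction rests on the equality case of the degree inequality used to prove Mantel's theorem: in a complete bipartite graph on $n$ vertices, the degrees of the two ends of an edge sum to $n$, whatever the sizes of the parts.

\begin{proof}[Proof of Theorem \ref{lowerThm}]
Let $m=\binom n2$, and index the coordinates of $\RR^m$ by the edges of the complete graph $K_n$. Let $B$ be the $n\times m$ vertex-edge incidence matrix, let $\one\in\RR^m$ be the all-ones vector, and define
\[
A=\one\one^T+nI-B^TB.
\]
The matrix $BB^T$ has $n-1$ on the diagonal and $1$ elsewhere, so its eigenvalues are $2n-2$ (once) and $n-2$. Since $B^TB\one=(2n-2)\one$, the eigenvalues of $B^TB$ on $\one^\perp$ are at most $n-2$. Thus $A$ has eigenvalue $m-n+2>0$ on $\one$, and its eigenvalues on $\one^\perp$ are at least $2$. So
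\[
E=\{y\in\RR^m\colon (y-\one)^TA^{-1}(y-\one)\le1\}
\]
is an ellipsoid. For $\sigma\in\{\pm1\}^n$, let $g_\sigma$ be the isometry that multiplies the coordinate $y_{uv}$ by $\sigma_u\sigma_v$. These isometries form a group of order $2^{n-1}$. It suffices to show that $E$ touches $g_\sigma E$ whenever $\sigma$ is not constant.

Let $S$ be the set of edges $uv$ with $\sigma_u\ne\sigma_v$, and let $\xi\in\RR^m$ be its indicator vector. The edges of $S$ form a complete bipartite graph on all $n$ vertices, so for $uv\in S$ we have $(B^TB\xi)_{uv}=\deg_S u+\deg_S v=n$. Hence
\begin{equation}\label{cutIdentity}
(A\xi)_{uv}=|S|\quad\text{for all }uv\in S,\qquad\text{and}\qquad \xi^TA\xi=|S|^2.
\end{equation}
The minimum of $\xi\cdot y$ over $E$ is $\xi\cdot\one-\sqrt{\xi^TA\xi}=0$, and it is attained at $p=\one-A\xi/|S|$. The map $g_\sigma$ negates exactly the coordinates in $S$. Therefore $E$ and $g_\sigma E$ lie on opposite sides of the hyperplane $\xi\cdot y=0$, and their interiors are disjoint. By \eqref{cutIdentity}, all coordinates of $p$ in $S$ vanish, so $p=g_\sigma p$ belongs to both ellipsoids. This proves the first assertion.

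Given $d$, take $n=\lfloor\sqrt{2d}\rfloor$, so that $m\le d$. Replace $E$ by the set of $(y,y')\in\RR^m\times\RR^{d-m}$ with $(y-\one)^TA^{-1}(y-\one)+\|y'\|^2\le1$, and let $g_\sigma$ act trivially on $y'$. The images still pairwise touch, and there are $2^{n-1}\ge2^{\sqrt{2d}-2}$ of them.
\end{proof}

The second construction is a continuous form of the classical use of the moment curve to build neighborly families; see \cite{EricksonKim} for that history.

\begin{prop}\label{discProp}
There are planar elliptical discs $F_s\subset\RR^3$, $|s|<1/2$, such that every two of them meet in exactly one point, which lies on both boundary ellipses, and no three have a common point.
\end{prop}
\begin{proof}
Consider the polynomials
\[
f(u)=a_0+a_1u+\dots+a_4u^4=(u-s)^2(q_0+q_1u+q_2u^2)
\]
whose second factor is non-negative on $\RR$. They form a three-dimensional quadratic cone. Since $|q_1|\le q_0+q_2$, we have
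\[
a_2+a_4=q_0-2sq_1+(1+s^2)q_2\ge(1-2|s|)(q_0+q_2).
\]
So the section of the cone by $a_2+a_4=1$ is an elliptical disc. Let $F_s$ be its image under $f\mapsto(a_1,a_2,a_3)$. This map is injective on the plane of the disc, because $a_4=1-a_2$ and $a_0$ is determined by $f(s)=0$.

A point of $F_s\cap F_t$ comes from two polynomials that differ by a constant. Both have minimum $0$, so they are equal. If $s\ne t$, this polynomial must be the normalized multiple of $(u-s)^2(u-t)^2$. It lies on the boundary of both discs, and it has no third zero.
\end{proof}

\begin{rem}
Theorem \ref{algebraicThm} fails without nonsingularity, even if all contact points are required to be distinct. For $a\in\RR^3$ put $f_a(u)=a_1u+a_2u^2+a_3u^3+(1-a_2)u^4$. Given a finite set $J\subset(-1/2,1/2)$, the convex polyhedra $V_s=\{a\colon f_a(s)\le f_a(t)\text{ for all }t\in J\}$, $s\in J$, have disjoint interiors. The relative interior of $F_s$ lies in the interior of $V_s$. Form the solid cone over $F_s$ with an apex that is interior to $V_s$ and off the plane of $F_s$. Two of these cones meet exactly where their bases do, and the boundary of each lies in a cubic surface, namely the union of a quadric cone and a plane.
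\end{rem}

\end{document}
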